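\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ol}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Smooth Riemannian foliations]{Topological recognition of smooth Riemannian foliations with dense leaves}
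\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

Nearby leaves of a Riemannian foliation stay close to each other. In his appendix to Molino's book~\cite{molino}, E.~Ghys asked how much of the theory depends only on this qualitative property, the equicontinuity of the holonomy pseudogroup.

J.~A.~\'Alvarez L\'opez and A.~Candel developed that point of view in~\cite{AC09,AC10}. Their main theorem in~\cite{AC10} concerns a compact foliated space $(X,\FF)$ that is transitive, meaning that it has a dense leaf. It says that $\FF$ is Riemannian if and only if:
\begin{itemize}
\item $\FF$ is equicontinuous (strongly equicontinuous, in their terminology);
\item $X$ is finite dimensional and locally connected; and
\item both the holonomy pseudogroup and its closure are quasi-analytic.
\end{itemize}
They left open whether the hypothesis on the closure is needed. Moreover, ``Riemannian'' means here only that the holonomy pseudogroup consists of local isometries of a Riemannian manifold. Thus their theorem produces no differentiable structure on $X$ or on its leaves.

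We improve both the hypotheses and the conclusion. First, neither quasi-analyticity condition is needed, and local connectedness can be weakened to path connectedness. There is also a homotopical criterion with no assumption on the dimension.

\begin{main}\label{t:A}
A transitive compact foliated space $(X,\FF)$ is Riemannian if and only if it is equicontinuous and satisfies one of the following conditions, in which case it satisfies all of them:
\begin{itemize}
\item[(a)] $X$ is finite dimensional and locally connected;
\item[(b)] $X$ is finite dimensional and has fewer than $2^{\aleph_0}$ path components;
\item[(c)] some non-empty open subset of $X$ is contractible in $X$.
\end{itemize}
\end{main}

Condition (c) holds whenever $X$ has the homotopy type of a CW complex. Second, we characterize Riemannian foliations in the classical sense. Let $\tau\FF$ be the tangent microbundle along the leaves, which is a topological invariant of $\FF$.

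\begin{main}\label{t:B}
Let $(X,\FF)$ be a transitive compact foliated space with leaves of dimension $p\ne4$. It is homeomorphic to a $C^\infty$ Riemannian foliation of a closed $C^\infty$ manifold if and only if it is equicontinuous, it satisfies one of {\rm(a)}, {\rm(b)}, {\rm(c)}, and $\tau\FF$ is isomorphic to a vector bundle. The last condition is automatic for $p\le3$.
\end{main}

The restrictions are sharp. In every codimension, the condition on $\tau\FF$ is not automatic for any $p\ge4$, and Theorem~\ref{t:B} is false for $p=4$ (Section~\ref{s:four}). We do not obtain a criterion for smoothability when $p=4$.

Theorem~\ref{t:A} is deduced from a result on pseudogroups. As in~\cite{kellum,AC10}, its proof constructs a local group and applies the local solution of Hilbert's 5th problem, used here in the form given by Goldbring and van den Dries~\cite{goldbring,DG}. The main step is to construct that local group without quasi-analyticity. We show that the pointwise stabilizer of a ball, viewed as a normal subgroup of a suitable compact group, does not change when the center moves in a connected set. This is akin to Iwasawa's rigidity of compact normal subgroups~\cite{iwasawa}. The smoothing in Theorem~\ref{t:B} adapts to foliations the theory of Kirby and Siebenmann~\cite{KS}, by an argument in the style of Gromov's flexible sheaves~\cite{gromov}.

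Earlier characterizations, under Lipschitz or conformal hypotheses, are due to Kellum~\cite{kellum} and Tarquini~\cite{tarquini}. The topological Molino theory of~\cite{AM,AB} keeps the quasi-analyticity hypotheses, in a strong form that can fail for Cantor transversals~\cite{HL}. Unique extension of local isometries was obtained for locally homogeneous $C^0$-Riemannian manifolds and RCD spaces in~\cite{LN,HN}, using known cases of the Hilbert--Smith conjecture. For global transitive actions, conditions like (a), (b) and (c) were studied by Montgomery and Zippin~\cite{MZ}, Prajs~\cite{prajs}, and Szenthe, Hofmann and Kramer (see~\cite{HK}), respectively. Leafwise smoothing of surface laminations of $3$-manifolds is due to Calegari~\cite{calegari}.

\section{Local groups and coset spaces}

We collect the facts about groups that will be used. Local groups are Hausdorff and are understood as in~\cite{goldbring,DG}.

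\begin{theorem}\label{t:split}
In a locally compact local group, every identity neighborhood contains one that is isomorphic, as a local group, to $L_0\times N$, where $N$ is a compact group and $L_0$ is a symmetric open identity neighborhood in a Lie group.
\end{theorem}

Indeed, the local group is locally isomorphic to a topological group by~\cite[Theorem~1.1]{DG}, and the Iwasawa--Glu\v skov splitting theorem~\cite[Theorem~C]{HK} applies to that group.

\begin{theorem}[{\cite[Ch.~III, \S8.2]{bourbaki}}]\label{t:cartan}
Let $L_0$ be as above. Let $H$ be a non-empty closed subset of $L_0$ such that $l^{-1}l'\in H$ whenever $l,l'\in H$ and $l^{-1}l'\in L_0$. Then, near the identity, $H$ is the exponential of a neighborhood of $0$ in a Lie subalgebra.
\end{theorem}

\begin{theorem}[{\cite[Theorem~A and \S2]{HK}}]\label{t:HK}
Let $F=N/N'$ be the quotient of a compact group by a closed subgroup.
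\begin{itemize}
\item[(i)] {\rm(Madison--Mostert)} The projection $N\to F$ is a fibration; in particular, paths can be lifted.
\item[(ii)] If a non-empty open subset of $F$ is contractible in $F$, then $F$ is a manifold.
\end{itemize}
\end{theorem}

The next lemma is classical (cf.~\cite{MZ}).

\begin{lemma}\label{l:coset}
Suppose moreover that $N$ is metrizable and $F$ is finite dimensional. Then either $N$ acts on $F$ through a Lie quotient, and so $F$ is a manifold, or $F$ is locally the product of a euclidean space and a Cantor set.
\end{lemma}

\begin{proof}
Take a decreasing sequence of closed normal subgroups $N_j$ with trivial intersection and with each $N/N_j$ a Lie group. Then $F$ is the inverse limit of the closed manifolds $F_j=N/N_jN'$, and the bonding maps are fiber bundles. A closed disk in $F_j$ can be lifted step by step to $F$, so $\dim F_j\le\dim F$. Hence the bonding maps are finite coverings from some index $i$ on.

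Over an open disk of $F_i$, the space $F$ is therefore the product of that disk and $N_iN'/N'$. This fiber is compact, homogeneous and totally disconnected, so it is finite or a Cantor set. If it is finite, then $N_j\subset N'$ for large $j$, and this normal subgroup acts trivially on $F$.
\end{proof}

\section{Equicontinuous pseudogroups}\label{s:equi}

Foliated spaces, and the spaces on which pseudogroups act, are assumed to be locally compact and Polish. Let $\HH$ be a pseudogroup on $Z$. It is \emph{transitive} if some orbit is dense, and \emph{minimal} if all orbits are dense.

It is \emph{compactly generated} if there is a relatively compact open set $U$ meeting all orbits such that $\HH|_U$ is generated by a finite symmetric set $E$, and each $g\in E$ has an extension $\bar g\in\HH$ with $\ol{\dom g}\subset\dom\bar g$. The holonomy pseudogroup of a compact foliated space has this property.

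The only consequence of (strong) \emph{equicontinuity}~\cite{AC09} that we use is the following. There are an open cover $\{Z_i\}$ of $Z$, compatible metrics $d_i$ on the sets $Z_i$, and a symmetric generating set $S$ closed under composition, such that for each $\epsilon>0$ there is $\delta>0$ with
\begin{equation}\label{e:equi}
d_i(x,y)<\delta\ \Longrightarrow\ d_j(hx,hy)<\epsilon
\end{equation}
for all $h\in S$, all $i,j$, and all $x,y\in Z_i\cap h^{-1}(Z_j)$. We may assume that $S$ is closed under restriction to open sets.

For the rest of this section, $\HH$ is transitive, compactly generated and equicontinuous. The following proposition is close to \cite[Proposition~8.9, Theorems~11.1 and~15.1]{AC09}. We give a proof because the invariant metric is obtained there under a quasi-analyticity hypothesis. Open balls are denoted by $B(x,r)$.

\begin{prop}\label{p:metric}
The pseudogroup $\HH$ is minimal. There are an open set $T\subset Z$, a point $o\in T$, a compatible metric $d$ on $T$, and a generating set $\Sigma$ of $\HH|_T$, closed under composition, inversion and restriction to open sets, such that, with $\Omega=B(o,100)$:
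\begin{itemize}
\item[(i)] $B(o,300)$ is relatively compact in $T$;
\item[(ii)] each $h\in\Sigma$ preserves $d$ on its whole domain;
\item[(iii)] if $h\in\Sigma$ sends some point of $\Omega$ into $\Omega$, then it agrees on $\Omega\cap\dom h$ with an element of $\Sigma$ whose domain is $\Omega$.
\end{itemize}
\end{prop}

\begin{proof}
Take $U$ and $E$ as above, with $\id_U\in E$. After subdividing the domains of the generators, we may assume that all extensions $\bar g$ are in $S$. A \emph{word} is a composite $w=g_n\cdots g_1$ of elements of $E$, and we write $\bar w=\bar g_n\cdots\bar g_1\in S$. Every germ of $\HH|_U$ is the germ of a word. Fix a compatible metric $\rho$ on $Z$ and a point $o\in U$ with dense orbit.

\begin{claim}\label{cl:1}
For each $\epsilon>0$ there is $\delta\in(0,\epsilon]$ such that, if a word $w$ is defined at $x$ and $\rho(x,y)<\delta$, then $\bar w$ is defined at $y$ and $\rho(wx,\bar wy)<\epsilon$.
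\end{claim}

Choose $\lambda>0$ and finitely many compact sets $C_i\subset Z_i$ so that each ball $B_\rho(x,\lambda)$, $x\in\ol U$, is contained in one of them. We may take $\epsilon<\lambda$ so small that $\bar g$ is defined on $B_\rho(x,\epsilon)$ and maps it into $B_\rho(gx,\lambda)$, for all $g\in E$ and $x\in\dom g$. The metrics $\rho$ and $d_i$ are uniformly equivalent on $C_i$. So \eqref{e:equi} gives $\delta\le\epsilon$ such that, for $h\in S$ and $x,y\in\dom h$ with $x,hx\in U$,
$$
\rho(x,y)<\delta\ \text{ and }\ \rho(hx,hy)<\lambda\quad\Longrightarrow\quad\rho(hx,hy)<\epsilon.
$$
The claim follows by induction on the length of $w$.

Given $z,z'\in U$, choose points of the orbit of $o$ near $z$ and near $z'$, and a word $w$ sending the first to the second. By Claim~\ref{cl:1}, $\bar wz$ is near $z'$. Hence $\HH$ is minimal.

Now fix a compact neighborhood $A_0\subset U$ of $o$.

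\begin{claim}\label{cl:2}
There is $\delta_0>0$ such that, if a word $w$ sends a point $x\in A_0$ into $A_0$, then some word $v$ is defined on all of $B_\rho(x,\delta_0)$ and equals $\bar w$ there.
\end{claim}

Put $f_0=\id_U$. Choose $f_1,\dots,f_m\in\HH$ with images in $U$, and compact sets $A_a\subset\dom f_a$ covering $\ol U$. Each of the finitely many maps $f_b\bar gf_a^{-1}\in\HH|_U$ is locally a word, and it is defined on the compact set $f_a(A_a\cap\ol{\dom g}\cap\bar g^{-1}A_b)$. So there is $\epsilon>0$ such that it equals a word on the $\epsilon$-ball around any point of that set. Let $\delta_0$ correspond to $\epsilon$ by Claim~\ref{cl:1}.

For $w=g_n\cdots g_1$, put $x_j=g_j\cdots g_1x$, and choose $a_j$ with $x_j\in A_{a_j}$ and $a_0=a_n=0$. Let $v_j$ be a word equal to $f_{a_j}\bar g_jf_{a_{j-1}}^{-1}$ on $B_\rho(f_{a_{j-1}}x_{j-1},\epsilon)$. By induction and Claim~\ref{cl:1}, $v_j\cdots v_1$ is defined on $B_\rho(x,\delta_0)$ and maps it into $B_\rho(f_{a_j}x_j,\epsilon)$. The maps $f_{a_j}$ cancel in $v=v_n\cdots v_1$, which proves the claim.

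Let $\chi(x)=\min\{1,\rho(x,Z\sm A_0)\}$ and
$$
\rho'(x,y)=\min\{\rho(x,y),\chi(x)+\chi(y)\}.
$$
This is a bounded pseudometric. It vanishes on pairs of points outside $A_0$, and it induces the topology of the interior of $A_0$. Let $T\subset A_0$ be an open neighborhood of $o$, of $\rho$-diameter less than $\delta_0$, on which some word is the identity. For $x,y\in T$, set
$$
d(x,y)=\sup\{\,\rho'(wx,wy)\mid w\text{ is a word defined at $x$ and $y$}\,\}.
$$
If $\rho'(wx,wy)>0$, then $wx$ or $wy$ is in $A_0$. So, by Claim~\ref{cl:2}, the supremum can be taken over the words defined on all of $T$. This gives the triangle inequality. Since $d\ge\rho'$, Claim~\ref{cl:1} shows that $d$ is a compatible metric.

Let $\Sigma$ consist of the restrictions of words that have domain and image in $T$. Property (ii) follows from the definition of $d$. Take $R>0$ such that $3R<\chi(o)$ and $B_\rho(o,3R)$ is relatively compact in $T$. Then $\rho'(o,y)<3R$ implies $y\in B_\rho(o,3R)$. Suppose that a word $w$ sends a point $x\in B(o,R)$ into $B(o,R)$, and let $v$ be given by Claim~\ref{cl:2}. For $y\in B(o,R)$ we have
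$$
\rho'(o,vy)\le d(o,wx)+d(x,y)<3R,
$$
so $vy\in T$. We get (i) and (iii) by rescaling $d$ so that $R=100$.
\end{proof}

\begin{defn}
A map $g:A\to\Omega$, with $\emptyset\ne A\subset\Omega$, is \emph{admissible} if, on each finite subset of $A$, it can be approximated arbitrarily well by elements of $\Sigma$ defined on that subset.
\end{defn}

\begin{lemma}\label{l:adm}
\begin{itemize}
\item[(i)] Admissible maps are isometric embeddings. Their restrictions, composites, inverses and $\Omega$-valued pointwise limits are admissible.
\item[(ii)] For all $x,y\in\Omega$, the map $x\mapsto y$ is admissible.
\item[(iii)] Let $g:A\to\Omega$ be admissible, with $x,gx\in B(o,50)$ for some $x\in A$. Then $g$ has an admissible extension to $A\cup B(x,50)$. Any such extension maps $B(x,r)$ onto $B(gx,r)$ for $r\le50$.
\item[(iv)] Any sequence of admissible maps $A\to B(o,99)$ has a uniformly convergent subsequence.
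\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{p:metric}(iii), the approximating maps can be taken to be defined on $\Omega$, and the same applies to their inverses. Since they are isometric, (i) follows from the triangle inequality. Minimality gives (ii), and the Arzel\`a--Ascoli theorem gives (iv).

For (iii), take a net in $\Sigma$, defined on $\Omega$, that converges pointwise to $g$ on $A$. Its values lie in $B(o,300)$, so a subnet converges pointwise on $\Omega$. The limit maps $B(x,50)$ into $\Omega$, and gives the extension. Now let $g'$ be the restriction to $B(x,r)$ of any admissible extension. Then $g'^{-1}$ extends to an injection $B(gx,r)\to B(x,r)$. Since $g'^{-1}$ is already onto $B(x,r)$, its domain must be all of $B(gx,r)$.
\end{proof}

We will use (iii) freely to extend admissible maps over $B(o,20)$. Such extensions need not be unique, and this is the main difficulty.

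\begin{lemma}\label{l:micro}
Let $x_n\to x$ in $B(o,5)$. After passing to a subsequence, there are admissible maps $f_n$ on $B(o,10)$ such that $f_nx=x_n$ and $f_n\to\id$ uniformly.
\end{lemma}

\begin{proof}
Take admissible maps $u_n$ on $B(x,15)$ with $u_nx=x_n$. A subsequence converges to an admissible bijection $u$ of $B(x,15)$ that fixes $x$. Put $f_n=u_nu^{-1}$.
\end{proof}

\section{Riemannian pseudogroups}

A pseudogroup on $Z$ is \emph{Riemannian} if it consists of local isometries for some $C^\infty$ structure and Riemannian metric on $Z$. It is \emph{quasi-analytic} if any of its maps that is the identity on an open set $O$ is also the identity near every point of $\ol O$ in its domain. A space is \emph{locally contractible at} $z$ if each neighborhood $A$ of $z$ contains another one that is contractible in $A$. The result on pseudogroups is the following; it is proved in the next section.

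\begin{theorem}\label{t:pseudo}
Let $\HH$ be a transitive, compactly generated and equicontinuous pseudogroup on $Z$.
\begin{itemize}
\item[(i)] Every point of $Z$ has an open neighborhood homeomorphic to an open subset of $\R^k\times F$, for a fixed $k$ and a fixed coset space $F$ of a compact metrizable group $N$. Moreover $F$ embeds in $Z$.
\item[(ii)] If $Z$ is locally connected, then $\HH$ and its closure $\ol\HH$, as defined in~\cite{AC09}, are quasi-analytic.
\item[(iii)] If $Z$ is finite dimensional and locally connected, or if $Z$ is locally contractible at some point, then $\HH$ is Riemannian.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:A}]
If $\FF$ is Riemannian, then it is equicontinuous~\cite{AC10}, and $X$ is a closed connected topological manifold. So (a), (b) and (c) hold.

Conversely, let $\FF$ be equicontinuous, with leaves of dimension $p$ and holonomy pseudogroup $\HH$ on $Z$. Since $X$ is locally $\R^p\times Z$, condition (a) passes to $Z$, and Theorem~\ref{t:pseudo}(iii) applies. In the other two cases we use that $X$ is locally homeomorphic to $Y=\R^{p+k}\times F$.

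Assume (b). Then $F$ is finite dimensional. If $F$ is a manifold, then (a) holds. Otherwise, by Lemma~\ref{l:coset}, $X$ is covered by finitely many open sets of the form $\R^n\times C$, with $C$ a Cantor set. A slice $\R^n\times\{c\}$ of one of them meets another of these sets in countably many connected pieces. Hence each slice meets only countably many slices. Every path is covered by a finite chain of slices, so every path component is a countable union of slices. Thus there are $2^{\aleph_0}$ path components, contrary to (b).

Assume (c). Let $\phi_t:O\to X$ be a homotopy from the inclusion of an open set to a constant map, and fix $x\in O$. Call a continuous map $f$, defined near $x$, \emph{inessential} if, for each neighborhood $A$ of $f(x)$, its restriction to some neighborhood of $x$ is null-homotopic in $A$. This property is preserved by composing $f$ with local homeomorphisms.

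Suppose that $\phi_t(x)$ stays in one chart modeled on $Y$ for $t\in[a,b]$, and regard it as a path $y(t)$ in $Y$. Lift this path to the group $\R^{p+k}\times N$ by Theorem~\ref{t:HK}(i). We get a continuous family of homeomorphisms $\theta_t$ of $Y$ with $\theta_ty(t)=y(a)$. Given a neighborhood $A$ of $y(a)$, compactness of $[a,b]$ gives a neighborhood of $x$ that every $\theta_t\phi_t$ maps into $A$. Hence $\phi_a$ is inessential if and only if $\phi_b$ is.

Since $\phi_1$ is constant, we conclude after finitely many steps that $\phi_0$ is inessential. That is, $X$ is locally contractible at $x$. Then $Z$ is locally contractible at some point, and Theorem~\ref{t:pseudo}(iii) applies.
\end{proof}

\begin{example}
The remaining hypotheses cannot be omitted. A minimal linear flow on a countably infinite product of circles is equicontinuous, and that space is path connected and locally connected. So finite dimensionality is needed in (a) and (b). The dyadic solenoid shows that connectedness would not suffice in (b). A finite tree with a branch point, foliated by points, shows that transitivity is needed.
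\end{example}

\section{Quasi-analyticity and Hilbert's 5th problem}

We prove Theorem~\ref{t:pseudo}, with the notation of Section~\ref{s:equi}. The first step is to control the ambiguity in extending admissible maps. The second is to build a local group from them, and the third is to apply the structure theory of that local group.

Let $0<s\le1$. For $x,y\in B(o,5)$, write $x\approx_sy$ if every admissible map on $B(x,s)\cup B(y,s)$ that is the identity on one of the two balls is also the identity on the other. By Lemma~\ref{l:adm}, this is an equivalence relation, and it is preserved by admissible maps between subsets of $B(o,5)$.

\begin{prop}\label{p:key}
Let $c\in B(o,2)$ and $D=B(c,s/2)$. Any two inequivalent points of $D$ are separated by an open and closed subset of $D$ that is saturated for the restriction of $\approx_s$ to $D$.
\end{prop}

\begin{proof}
Let $C$ be the group of admissible bijections of $B(c,2s)$ that are the identity on $D$. It is compact in the uniform topology, by Lemma~\ref{l:adm}. For $x\in D$ we have
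$$
D\subset B(x,s)\subset B(c,2s).
$$
Let $C_x$ be the closed subgroup of $C$ that fixes $B(x,s)$ pointwise. It is normal, because $C$ fixes $x$ and so preserves $B(x,s)$. An admissible map that is the identity on $B(x,s)$ fixes $D$, and hence yields an element of $C$ by extension and restriction. Therefore $x\approx_sy$ if and only if $C_x=C_y$.

Let $x_n\to x$ in $D$. We have the following two properties.
\begin{enumerate}
\item If $u_n\in C_{x_n}$ and $u_n\to u$, then $u\in C_x$.
\item Each $u\in C_x$ is a limit of elements $u_n\in C_{x_n}$ along a subsequence.
\end{enumerate}
The first holds because each point of $B(x,s)$ lies in $B(x_n,s)$ for large $n$. For the second, extend $u$ over $B(o,20)$, take $f_n$ as in Lemma~\ref{l:micro}, and let $u_n$ be the restriction of $f_nuf_n^{-1}$ to $B(c,2s)$. It is the identity on $B(x_n,s)\supset D$, so it belongs to $C_{x_n}$. Moreover $u_n\to u$.

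For a finite dimensional unitary representation $\sigma$ of $C$, consider the saturated set
$$
D_\sigma=\{\,x\in D\mid C_x\subset\ker\sigma\,\}.
$$
It is closed in $D$ by (2). To see that it is open, suppose that $x_n\to x$ with $x_n\notin D_\sigma$. Every non-trivial group of unitary matrices contains an element at distance at least $1$ from the identity in the operator norm. So there are $u_n\in C_{x_n}$ with $\|\sigma(u_n)-1\|\ge1$. By (1), a limit point of the $u_n$ lies in $C_x\sm\ker\sigma$. Hence $x\notin D_\sigma$.

Finally, if $C_y\not\subset C_x$, the Peter--Weyl theorem for $C/C_x$ gives $\sigma$ with $x\in D_\sigma$ and $y\notin D_\sigma$.
\end{proof}

\begin{cor}\label{c:qa}
Suppose that $Z$ is locally connected, and let $P\subset B(o,2)$ be open and connected. An admissible map on $P$ that is the identity on a non-empty open set is the identity on $P$.
\end{cor}

\begin{proof}
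Extend the map over $B(o,20)$, and choose $x\in P$ and $s\le1$ so that it is the identity on $B(x,s)$. By Proposition~\ref{p:key} and local connectedness, the classes of $\approx_s$ are open in $P$. Hence every point of $P$ is equivalent to $x$.
\end{proof}

Together with minimality, this shows that $\HH$ is quasi-analytic when $Z$ is locally connected. Consequently, a map of $\HH$ from a connected open subset of $B(o,2)$ into $B(o,2)$ is admissible: by Proposition~\ref{p:metric}(iii), it has a germ in common with an element of $\Sigma$ defined on $\Omega$. The maps of $\ol\HH$ on $B(o,2)$ are locally limits of such maps, and so they are locally admissible. Thus Corollary~\ref{c:qa} applies to them too, which proves Theorem~\ref{t:pseudo}(ii).

We return to the general case. Given an open neighborhood $W\subset B(o,2)$ of $o$ and an admissible map $g$ on $W$, put
$$
\|g\|=\sup_{x\in W}d(gx,x).
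$$
Say that $W$ is \emph{rigid} if there is $\eta\in(0,1)$, with $B(o,\eta)\subset W$, that has the following property: whenever $\|g\|<\eta$, each admissible map on $W\cup g(W)$ that is the identity on $W$ is also the identity on $g(W)$.

\begin{lemma}\label{l:rigid}
Rigid neighborhoods exist. If $Z$ is locally connected, then the component of $o$ in $B(o,1)$ is rigid.
\end{lemma}

\begin{proof}
The second assertion follows from Corollary~\ref{c:qa}, applied to the connected open set $W\cup g(W)$.

For the first, take $c=o$ and $s=1$ in Proposition~\ref{p:key}. Let $O$ be the set of points of $D$ that are equivalent to some point of $B(o,1/8)$. This set is open. Indeed, if $y_n\to y\approx_1x\in B(o,1/8)$, then Lemma~\ref{l:micro} gives $y_n=f_ny\approx_1f_nx\to x$ along a subsequence.

Let $Q$ be the closed ball of center $o$ and radius $1/4$. No point of the compact set $Q\sm O$ is equivalent to $o$. So Proposition~\ref{p:key} gives a saturated, open and closed subset $V$ of $D$ with $o\in V$ and $V\cap Q\subset O$. Take $\eta<1/8$ smaller than the distance between $Q\cap V$ and $Q\sm V$, and put
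$$
W=\bigcup\{\,B(x,1)\mid x\in V\cap B(o,1/8)\,\}.
$$
If $\|g\|<\eta$ and $x\in V\cap B(o,1/8)$, then $gx\in V\cap Q$. Thus $gx\approx_1x'$ for some $x'\in B(o,1/8)$, and $x'\in V$ by saturation. An admissible map on $W\cup g(W)$ that fixes $W$ pointwise fixes $B(x',1)$ pointwise. Hence it is the identity on $B(gx,1)=g(B(x,1))$.
\end{proof}

Fix a rigid $W$. Let $G$ be the set of admissible maps $g$ on $W$ with $\|g\|<\eta$, with the uniform metric. Let $\hat g$ denote any admissible extension of $g\in G$ to $B(o,20)$.

\begin{lemma}\label{l:group}
The formulas $g\cdot h=\hat g\circ h$, when this map is in $G$, and $g^{-1}=\hat g^{-1}|_W$ make $G$ a locally compact local group. The orbit map $\pi(g)=g(o)$ satisfies $\pi(g\cdot h)=g(\pi(h))$, and it sends identity neighborhoods to neighborhoods of $o$.
\end{lemma}

\begin{proof}
The sets $\{\|g\|\le r\}$, $r<\eta$, are compact by Lemma~\ref{l:adm}. Let $\hat g$ and $\hat g'$ be two extensions of $g$. Then $\hat g^{-1}\hat g'$ is the identity on $W$, and so on $h(W)$ for every $h\in G$. Thus $\hat g\circ h$ does not depend on the extension.

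Since all maps are isometric, $\|\hat g\circ h\|\le\|g\|+\|h\|$ and $\|\hat g^{-1}|_W\|=\|g\|$. Taking $h=\hat g'^{-1}|_W\in G$, we get $\hat gh=\hat g'h=\id_W$. So the inverse is also well defined. Both ways of multiplying $g,h,k$ give $\hat g\hat hk$, because $\hat g\hat h$ extends $g\cdot h$.

If $g_n\to g$ in $G$, then every subsequence of $\hat g_n$ has a subsequence converging uniformly to an extension of $g$. Since the operations do not depend on the extension, they are continuous, and the domain of the product is open. The last assertion follows from Lemma~\ref{l:micro}.
\end{proof}

By Theorem~\ref{t:split}, identify a small identity neighborhood of $G$ with $L_0\times N$. The compact metrizable group $N$ acts transitively on $F=N(o)\subset W$. The set
$$
H=\{\,l\in L_0\mid (l\cdot n)(o)=o\text{ for some }n\in N\,\}
$$
is closed in $L_0$, because $N$ is compact, and it satisfies the hypothesis of Theorem~\ref{t:cartan}. Let $\mathfrak h$ be its Lie algebra, and let $\mathfrak m$ be a linear complement of $\mathfrak h$. The next lemma is a local form of the reduction used in~\cite{HK} for Theorem~B of that paper.

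\begin{lemma}\label{l:product}
For a small closed ball $\mathfrak b\subset\mathfrak m$ around $0$, the map $\Psi(v,y)=\exp(v)(y)$ is a homeomorphism of $\mathfrak b\times F$ onto a neighborhood of $o$.
\end{lemma}

\begin{proof}
The map $(v,w)\mapsto\exp v\exp w$, on $\mathfrak m\times\mathfrak h$, is a chart at the identity of $L_0$. So, for small $\mathfrak b$ and $v,v'\in\mathfrak b$, we have $\exp(v)^{-1}\exp(v')\in H$ only if $v=v'$. Since $L_0$ commutes with $N$, the equality $\Psi(v,y)=\Psi(v',y')$ then forces $v=v'$, and hence $y=y'$. Thus $\Psi$ embeds the compact space $\mathfrak b\times F$.

Each $l\in L_0$ near the identity equals $\exp(v)\cdot h$ with $v\in\mathfrak b$ and $h\in H$. Since $h(F)=F$, the point $(l\cdot n)(o)$ is in the image of $\Psi$ for all $n\in N$. That image is therefore a neighborhood of $o$, by Lemma~\ref{l:group}.
\end{proof}

By minimality, this proves Theorem~\ref{t:pseudo}(i). If $Z$ is locally contractible at some point, it follows that a non-empty open subset of $F$ is contractible in $F$. Then $F$ and $Z$ are manifolds, by Theorem~\ref{t:HK}(ii). So, to prove (iii), we may assume from now on that $Z$ is finite dimensional and locally connected. We take $W$ to be the component of $o$ in $B(o,1)$, and define $G$, $N$ and $F$ with this choice.

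\begin{lemma}
Some identity neighborhood of $G$ is a local Lie group.
\end{lemma}

\begin{proof}
The space $F$ is finite dimensional. By Lemma~\ref{l:product} and local connectedness, the second alternative of Lemma~\ref{l:coset} cannot occur. So the kernel $N_0$ of the action on $F$ has Lie quotient $N/N_0$. Since $N_0$ commutes with $L_0$, it acts trivially on the image of $\Psi$. By Corollary~\ref{c:qa}, $N_0$ is trivial.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:pseudo}]
We can now apply Lemma~\ref{l:product} with $N$ trivial. Then $H$ is the stabilizer of $o$, and $\Psi(v)=\exp(v)(o)$ gives a chart on an open neighborhood $P$ of $o$. Since $\pi(\exp v\exp w)=\Psi(v)$ for $v\in\mathfrak m$ and $w\in\mathfrak h$, the map $\pi$ is a $C^\infty$ submersion near the identity $e$. Since $g(\Psi(v))=\pi(g\cdot\exp v)$, the action is $C^\infty$ near $(e,o)$. After shrinking $P$, each $g_x=\exp(\Psi^{-1}x)$, $x\in P$, is a diffeomorphism from a neighborhood of $o$ to a neighborhood of $x$, and it depends smoothly on $x$.

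Let $K$ be the group of admissible bijections of $B(o,1)$ that fix $o$. Each $k\in K$ preserves $W$. So conjugation by an extension of $k$ defines a continuous automorphism $\alpha_k$ of $G$, which preserves $\|\cdot\|$ and satisfies $\pi\alpha_k=k\pi$. Continuous local homomorphisms of Lie groups are $C^\infty$, and therefore $k$ is $C^\infty$ near $o$.

For small $r$, the set of vectors $v$ with $\|\exp tv\|\le r$ for all $|t|\le1$ is a bounded neighborhood of $0$ in the Lie algebra of $G$. It is invariant under the differentials of all $\alpha_k$. Hence the differentials at $o$ of the elements of $K$ form a bounded linear group, and they preserve an inner product on $T_oP$. Transport it by the maps $g_x$ to obtain a $C^\infty$ Riemannian metric on $P$.

If $h\in\Sigma$ sends $x\in P$ to $y\in P$, then $g_y^{-1}hg_x$ agrees near $o$ with an element of $K$. So $h$ is $C^\infty$ near $x$, and its differential at $x$ is an isometry. Thus $\HH|_P$ is Riemannian. Since $P$ meets all orbits, the maps of $\HH$ transport this structure consistently to all of $Z$.
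\end{proof}

\section{Smoothing of Riemannian foliations}

Let $\mathcal D$ be the space of pairs of nearby points of $X$ that lie on a common plaque. The microbundle $\tau\FF$ is the germ of $\mathcal D$ along the diagonal, with the first projection to $X$. It is isomorphic to a vector bundle $E$ when there is an open embedding $\lambda$ of a neighborhood of the diagonal in $\mathcal D$ into $E$, with $\lambda(x,x')\in E_x$ and $\lambda(x,x)=0$.

Let $Y$ be a foliated space with leaves of dimension $p$, with a given atlas whose transversals are $C^\infty$ manifolds and whose transverse coordinate changes are $C^\infty$. A \emph{smoothing} on an open subset of $Y$ is a $C^\infty$ structure for which the transverse coordinates are $C^\infty$ submersions. Smoothings can be restricted and glued. In particular, smoothings given near two compact sets, and equal near their intersection, combine into a smoothing near their union.

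The product $Y\times\R^n$ is always foliated by the sets $L\times\{t\}$, with $L$ a leaf of $Y$. Its smoothings can be pulled back by $C^\infty$ changes of the parameter $t$, by taking fiber products. In particular, they restrict to the slices $Y\times\{t\}$.

\begin{theorem}\label{t:smooth}
Let $(X,\FF)$ be a compact Riemannian foliated space with leaves of dimension $p\ne4$. If $\tau\FF$ is isomorphic to a vector bundle, then $X$ has a smoothing.
\end{theorem}

Density of the leaves is not required here. We use two results on topological manifolds without boundary. A \emph{box} is a product of intervals, and $I=[0,1]$.

\begin{theorem}[{Kirby--Siebenmann bundle theorem \cite[Essay~II, \S1]{KS}}]\label{t:bundle}
Let $U$ be a manifold of dimension different from $4$, and let $P$ be an open box. If $U\times P$ has a $C^\infty$ structure for which the projection to $P$ is a submersion, then this projection is a trivial $C^\infty$ bundle.
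\end{theorem}

\begin{theorem}[{Isotopy extension \cite{EK}, \cite[6.5]{siebenmann}}]\label{t:isotopy}
Let $U$ be an open subset of a manifold $M$, and let $C\subset U$ be compact. Let $f_t:U\to M$ be a continuous family of open embeddings, indexed by a compact box, one of which is the inclusion. Then there is a continuous family of homeomorphisms $F_t$ of $M$ with $F_t=f_t$ on $C$.
\end{theorem}

In the next three lemmas, $p\ne4$.

\begin{lemma}\label{l:cell}
Let $e=\sigma\times\tau\subset\R^p\times\R^m$ be a compact box, possibly degenerate, and let $\partial e$ be the union of its proper faces. Any smoothing $\cS$ of $\R^p\times\R^m\times\R$ given near $(e\times0)\cup(\partial e\times I)$ agrees near this set with a smoothing defined near $e\times I$.
\end{lemma}

\begin{proof}
Put $\Lambda=(\tau\times0)\cup(\partial\tau\times I)$. The given set is $(\partial\sigma\times\tau\times I)\cup(\sigma\times\Lambda)$. So $\cS$ is defined on $(U\times P)\cup(M\times P')$, where $M\supset\sigma$ is open, $U\subset M$ is an open neighborhood of $\partial\sigma$, $P$ is an open box containing $\tau\times I$, and $P'\subset P$ is an open neighborhood of $\Lambda$.

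By Theorem~\ref{t:bundle}, there is a homeomorphism $(u,t)\mapsto(f_tu,t)$ of $U\times P$ that pulls $\cS$ back to a product structure, with $f_{t_0}=\id$ for some $t_0\in\Lambda$. Shrink $P$ and $P'$ so that this family is defined on the compact box $\ol P$. Take a compact set $C\subset U$ whose interior $C^\circ$ contains $f_t^{-1}(\partial\sigma)$ for all $t\in\ol P$. Let $F_t$ be given by Theorem~\ref{t:isotopy}, and put $\Phi(u,t)=(F_tu,t)$. Then $\Phi^*\cS$ is defined on $M\times P'$ and on $C^\circ\times P$, and it is a product structure on the latter set.

The contractible polyhedron $\Lambda$ is a retract of $P$. By approximation and a cutoff, there is a $C^\infty$ map $r:P\to P'$ that is the identity near $\Lambda$. Pull back by $r$ the smoothing $\Phi^*\cS$ of $M\times P'$. The result is a smoothing of $M\times P$ that agrees with $\Phi^*\cS$ near $M\times\Lambda$ and on $C^\circ\times P$. Its image under $\Phi$ is the required smoothing.
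\end{proof}

\begin{lemma}\label{l:conc}
Let $A\subset K$ be compact subsets of $Y$. Any smoothing of $Y\times\R$ given near $(K\times0)\cup(A\times I)$ agrees near this set with a smoothing defined near $K\times I$.
\end{lemma}

\begin{proof}
After enlarging $K$ slightly, we may assume that it is a finite union of compact boxes in foliated charts. By induction, it is enough to replace $A$ by $A\cup Q$ for one such box $Q$.

Subdivide $Q$ into boxes so small that the smoothing is already defined near $e\times I$ for every closed cell $e$ that meets $A$. Add those cells to $A$. Then add the remaining cells in order of increasing dimension. Each of them meets the set previously obtained exactly in its boundary. So Lemma~\ref{l:cell} and gluing extend the smoothing at each step.
\end{proof}

\begin{lemma}\label{l:graph}
Let $K\subset Y$ be compact and $\phi:K\to\R$ continuous. If $Y\times\R$ has a smoothing $\cS$ near the graph of $\phi$, then $Y$ has a smoothing near $K$.
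\end{lemma}

\begin{proof}
Choose $\epsilon>0$ so that $\cS$ is defined near $\{(y,t)\mid y\in K,\ |t-\phi(y)|\le\epsilon\}$. For $j\in\Z$, let $\cS_j$ be the slice of $\cS$ at $t=j\epsilon$, and put
$$
K_j=\phi^{-1}(-\infty,j\epsilon],\qquad A_j=\phi^{-1}(j\epsilon).
$$
We construct by induction a smoothing near $K_j$ that equals $\cS_j$ near $A_j$. The set $K_j$ is empty for very negative $j$, and equals $K$ for large $j$.

Suppose that this has been done for $j$. Gluing with $\cS_j$ near $\phi^{-1}[j\epsilon,(j+1)\epsilon]$ gives a smoothing $\cS'$ near $K_{j+1}$ that equals $\cS_j$ near $A_{j+1}$. Pull $\cS$ back by a $C^\infty$ map $\R\to[j\epsilon,(j+1)\epsilon]$ that equals $j\epsilon$ near $0$ and $(j+1)\epsilon$ at $1$. This gives a smoothing near $A_{j+1}\times I$ that agrees with $\cS'\times\R$ near $A_{j+1}\times0$. Lemma~\ref{l:conc} extends it to a smoothing near $K_{j+1}\times I$, whose slice at $1$ completes the induction step.
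\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
The space $X$ is a closed topological manifold. We first construct a continuous map $\kappa$, defined near the diagonal of $X\times X$, such that $(x,\kappa(x,x'))\in\mathcal D$, $\kappa(x,x)=x$, and $\kappa(x,\cdot)$ is injective on each plaque in a neighborhood of $x$.

Take a finite foliated atlas $\xi_i=(u_i,z_i):U_i\to\R^p\times Z_i$, $1\le i\le l$, and a partition of unity $\chi_i$ with $\supp\chi_i\subset U_i$. Put $t_i=\chi_1+\dots+\chi_i$. For $x\in\supp\chi_i$ and $x'$ close to $x$, let $\gamma_i:I\to Z_i$ be the short geodesic from $z_i(x')$ to $z_i(x)$. These geodesics correspond to each other under the changes of charts. Set $x_0=x'$ and
$$
x_i=\begin{cases}
\xi_i^{-1}\bigl(u_i(x_{i-1}),\gamma_i(t_i(x))\bigr)&\text{if }x\in\supp\chi_i,\\
x_{i-1}&\text{if }\chi_i(x)=0.
\end{cases}
$$
By induction, $x_i$ is close to $x$, and $z_j(x_i)=\gamma_j(t_i(x))$ whenever $x\in\supp\chi_j$. So the two formulas agree where both apply, and $x_i$ is continuous in $(x,x')$. For fixed $x$, each step maps a piece of a plaque injectively into a plaque. Hence $\kappa(x,x')=x_l$ has the required properties.

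Now embed $X$ in some $\R^n$, and let $r:\mathcal N\to X$ be a retraction of an open neighborhood. Take $E$ and $\lambda$ as at the beginning of this section, and give $r^*E\to\mathcal N$ the structure of a $C^\infty$ vector bundle. For $(x',y)\in X\times\R^n$ near the graph of the embedding, put
$$
\Theta(x',y)=\lambda\bigl(r(y),\kappa(r(y),x')\bigr)\in(r^*E)_y.
$$
The maps
$$
(x',y)\longmapsto\bigl(z_i(x'),\Theta(x',y)\bigr)\in Z_i\times r^*E
$$
are continuous and locally injective, and they go between manifolds of the same dimension. By invariance of domain, they are local homeomorphisms. Any two of them differ by the product of a holonomy map and the identity, which is $C^\infty$. So they define a $C^\infty$ structure for which the maps $(z_i(x'),y)$ are submersions. This is a smoothing of $X\times\R^n$ near the graph.

Let $\Gamma_k\subset X\times\R^k$ be the graph of the first $k$ coordinates of the embedding. Then $\Gamma_k$ is the graph of a continuous function on $\Gamma_{k-1}$. By Lemma~\ref{l:graph}, a smoothing near $\Gamma_k$ yields one near $\Gamma_{k-1}$. After $n$ steps we obtain a smoothing of $\Gamma_0=X$.
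\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
For a $C^\infty$ foliation, a leafwise exponential map identifies $\tau\FF$ with the vector bundle $T\FF$. Together with Theorem~\ref{t:A}, this gives necessity. Sufficiency follows from Theorems~\ref{t:A} and~\ref{t:smooth}, since a smoothing makes $\FF$ a $C^\infty$ Riemannian foliation.

Finally, a microbundle of rank $p$ over the closed manifold $X$ is represented by a bundle with fiber $\R^p$ and structure group $\mathrm{Top}(p)$~\cite{kister}. For $p\le3$, the inclusion $\mathrm O(p)\to\mathrm{Top}(p)$ is a weak homotopy equivalence; this is classical for $p\le2$, and due to Hatcher~\cite{hatcher} for $p=3$. So $\tau\FF$ is then isomorphic to a vector bundle.
\end{proof}

\section{Leaves of dimension four}\label{s:four}

We finish by showing that Theorem~\ref{t:B} is sharp. Let $M$ be a closed connected topological $p$-manifold, and let $\theta:M\to\R/\Z$ be a map that is surjective on fundamental groups. Choose $\alpha\in\R^q$ with $1,\alpha_1,\dots,\alpha_q$ rationally independent. Foliate $X=M\times\T^q$ by the level sets of the locally defined maps
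$$
(x,z)\longmapsto z-\theta(x)\alpha.
$$
The holonomy pseudogroup is generated by the translation by $\alpha$ on $\T^q$. So this foliation $\FF$ is Riemannian, of codimension $q$, with dense leaves. Moreover $\tau\FF$ is the pull-back of the tangent microbundle $\tau M$. Thus it is isomorphic to a vector bundle if and only if $\tau M$ is.

Let $M_j$ be the connected sum of $S^1\times S^3$ and $j$ copies of Freedman's $E_8$ manifold~\cite{FQ}, with its natural map $\theta$ to the circle. Its Kirby--Siebenmann invariant is $j$ modulo $2$.

\begin{example}
For $p\ge4$, the manifold $M=M_1\times\T^{p-4}$ has non-zero Kirby--Siebenmann class. So $\tau\FF$ is not isomorphic to a vector bundle, and $\FF$ is Riemannian in the sense of~\cite{AC10} but not in the classical sense.
\end{example}

\begin{prop}
For $M=M_2$ and any $q\ge0$, the microbundle $\tau\FF$ is isomorphic to a vector bundle, but $\FF$ is not homeomorphic to a $C^\infty$ Riemannian foliation.
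\end{prop}

\begin{proof}
By~\cite[Theorem~8.7A]{FQ}, the only obstruction to a vector bundle structure on the tangent microbundle of a $4$-manifold is the Kirby--Siebenmann invariant. It vanishes for $M_2$, which gives the first assertion.

By Donaldson's theorem~\cite{donaldson}, a definite intersection form of a closed oriented $C^\infty$ $4$-manifold is diagonalizable, whatever the fundamental group. So no such manifold is homotopy equivalent to $M_j$ with $j>0$. This settles the case $q=0$.

Let $q>0$, and suppose that $\FF$ is a $C^\infty$ Riemannian foliation for some $C^\infty$ structure on $X$. Then the translation by $\alpha$ is an isometry for some $C^\infty$ structure and Riemannian metric on the transversal $\T^q$. By density, all translations are isometries, and so they act smoothly by the Myers--Steenrod theorem. Since the action is simply transitive, that $C^\infty$ structure is the standard one. Hence the local maps $z-\theta\alpha$ are $C^\infty$ submersions on $X$. Their differentials define a closed $\R^q$-valued $1$-form $\omega$ of rank $q$ at every point.

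We now argue as Tischler~\cite{tischler}. Let $\beta$ be a closed $C^\infty$ $1$-form on $X$ representing the class of $\theta$. Take $a\in\Z^q$ and an integer $m>0$ with $a/m$ close to $\alpha$. The form $m\omega+(m\alpha-a)\beta$ has rank $q$ everywhere and has integral periods. It integrates to a $C^\infty$ submersion $f:X\to\T^q$, homotopic to
$$
f_0(x,z)=mz-\theta(x)a.
$$
Both maps are fiber bundles, so their fibers are homotopy equivalent. The fiber of $f_0$ is a finite covering of $M_2$, and its components are therefore of the form $M_{2j}$ with $j>0$. The fiber of $f$ is a closed $C^\infty$ $4$-manifold, which contradicts Donaldson's theorem.
\end{proof}

\end{document}
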